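\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{Low independence number and Hamiltonicity:\\ the exact threshold for pancyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k)$ be the least integer such that every Hamiltonian graph with at least $f(k)$ vertices and independence number at most $k$ is pancyclic. Erdős conjectured in 1972 that $f(k)$ is quadratic in $k$, and Draganić, Munhá Correia and Sudakov proved that $f(k)=(2+o(1))k^2$. We show that $f(k)=2k^2-2k+2$ for all $k\ge 10^7$. The extremal graph is unique, and it has one vertex more than the usual ring of cliques. For every $k\ge2$ we show that $2k^2-2k+2\le f(k)\le 4k^2$.
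\end{abstract}

\section{Introduction}

A graph on $n$ vertices is \emph{Hamiltonian} if it has a cycle of length $n$, and \emph{pancyclic} if it has a cycle of each of the lengths $3,\dots,n$. Bondy \cite{Bondy} suggested that natural sufficient conditions for the first property should also give the second, apart from a few simple exceptions. One such condition involves the independence number $\alpha(G)$. Chvátal and Erdős \cite{CE} proved that a graph on at least three vertices with connectivity at least $\alpha(G)$ is Hamiltonian. Letzter \cite{Letzter} proved that a large graph with connectivity greater than $\alpha(G)$ is pancyclic.

In 1972 Erdős \cite{Erdos} asked what happens when Hamiltonicity is itself the hypothesis. Let $f(k)$ be the least integer such that every Hamiltonian graph $G$ with $\alpha(G)\le k$ and at least $f(k)$ vertices is pancyclic. Erdős proved $f(k)\le 4k^4$ and conjectured that $f(k)=\Theta(k^2)$. The exponent was lowered to $3$ by Keevash and Sudakov \cite{KS}, to $7/3$ by Lee and Sudakov \cite{LS}, and to $11/5$ by Dankovics \cite{Dan}. The conjecture was then settled in a strong form.

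\begin{theorem}[Draganić, Munhá Correia, Sudakov \cite{DMS}]
$f(k)=(2+o(1))k^2$.
\end{theorem}

The lower bound in \cite{DMS} comes from a variant of a construction of Erdős. Arrange $k$ cliques of order $2k-2$ in a ring, and link neighboring cliques by disjoint edges. This graph has $2k^2-2k$ vertices and no cycle of length $2k-1$. More recently Liu, Yang and Zeng \cite{LYZ} showed that a Hamiltonian graph with $n\ge 10^{114}\alpha(G)$ vertices has a cycle of length $n-1$. Their theorem does not reach the lengths near $2k$, where the value of $f(k)$ is decided, and we do not use it.

The ring of cliques turns out not to be extremal.

\begin{definition}
A \emph{blow-up of $C_{2k+1}$} consists of disjoint nonempty cliques $V_0,\dots,V_{2k}$ together with all edges between $V_i$ and $V_{i+1}$, indices being taken modulo $2k+1$. For $k\ge2$ let $G_k$ be the blow-up in which $|V_i|=1$ for $i=0,2,\dots,2k$ and $|V_i|=2k-3$ for $i=1,3,\dots,2k-1$.
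\end{definition}

The graph $G_k$ is Hamiltonian, has independence number $k$, and has $2k^2-2k+1$ vertices. A cycle that uses the edge between $V_{2k}$ and $V_0$ meets all $2k+1$ cliques. Any other cycle lies in one of the sets $V_{2i}\cup V_{2i+1}\cup V_{2i+2}$ with $0\le i<k$, each of which has $2k-1$ vertices. So $G_k$ has no cycle of length $2k$, and
\[ f(k)\ge 2k^2-2k+2\qquad\text{for all }k\ge2. \]

Most of our work goes into showing that, for lengths at least $2k$, blow-ups are the only obstacle, even somewhat below the threshold.

\begin{theorem}\label{thm:structure}
Let $k\ge10^7$ and let $G$ be a Hamiltonian graph with $n\ge1.99k^2$ vertices and $\alpha(G)\le k$. Suppose that $2k\le\ell\le n$ and that $G$ has no cycle of length $\ell$. Then $\ell=2k$ and $G$ is a blow-up of $C_{2k+1}$. Moreover, either $n\le 2k^2-2k$ or $G\cong G_k$.
\end{theorem}

Together with bounds on Ramsey numbers this gives our main result.

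\begin{theorem}\label{thm:main}
Let $k\ge10^7$. Every Hamiltonian graph $G$ with $\alpha(G)\le k$ and at least $2k^2-2k+1$ vertices is pancyclic or isomorphic to $G_k$. In particular
\[ f(k)=2k^2-2k+2. \]
\end{theorem}

We expect the formula to hold for every $k\ge2$, but we have not been able to prove it for $k<10^7$. In that range we obtain the following.

\begin{theorem}\label{thm:all}
For every $k\ge2$ we have $f(k)\le4k^2$.
\end{theorem}

Section \ref{sec:prelim} collects the tools we need, and Section \ref{sec:main} contains the proofs. For the longest cycles we combine the path shortening of \cite{DMS} with the reinsertion of vertices of large degree, which was used in \cite{KS,LS,Dan}. Intermediate lengths come from a counting argument (Lemma \ref{lem:middle}), related to the use of monotone paths in \cite{DMS}. The exact value comes from the lengths between $2k$ and $250k$. If one of them is missing, we find large cliques (Lemma \ref{lem:clique}) and then an induced cycle of length $2k+1$ that determines the whole graph (Lemma \ref{lem:short}). Finding a large clique and studying the paths attached to it is also the strategy of \cite{OpenAI,CZZ} for cycle--clique Ramsey numbers.

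\section{Definitions, earlier results}\label{sec:prelim}

Here we fix notation, quote the theorems we rely on, and prove the shortening statement, Proposition \ref{prop:zigzag}.

Throughout, $k\ge2$ and $G$ is a graph with $n$ vertices and $\alpha(G)\le k$. We write $|F|$ for the number of vertices of a graph $F$. The length of a path is its number of edges. For $U\subseteq V(G)$ we write $\alpha(U)$ for $\alpha(G[U])$, and $N[U]$ for the set of vertices that lie in $U$ or have a neighbor in $U$.

\begin{definition}
A \emph{shortening} of a path $P$ is a path with the same ends whose vertex set is a proper subset of $V(P)$. Its \emph{loss} is the number of vertices of $P$ that it omits. An \emph{ear} of a vertex set $K$ is a path of length at least two whose ends are in $K$ and whose interior vertices are not.
\end{definition}

The Ramsey number $R(C_\ell,K_s)$ is the least $N$ such that every graph on $N$ vertices has a cycle of length $\ell$ or an independent set of size $s$.

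\begin{theorem}[Erdős, Faudree, Rousseau, Schelp \cite{EFRS}]\label{thm:efrs}
For $\ell\ge3$, $s\ge2$ and $q=\lfloor(\ell-1)/2\rfloor$,
\[ R(C_\ell,K_s)\le\big\lceil(\ell-2)(s^{1/q}+2)+1\big\rceil(s-1). \]
\end{theorem}

\begin{theorem}[\cite{OpenAI}; see also \cite{CZZ}]\label{thm:ramsey}
For $\ell\ge s\ge3$ we have $R(C_\ell,K_s)=(\ell-1)(s-1)+1$, except that $R(C_3,K_3)=6$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:ramsey} is recent. Keevash, Long and Skokan \cite{KLS} had proved the same formula for $\ell\ge C\log s/\log\log s$, where $C$ is an absolute constant. Using their theorem instead, our proofs give Theorems \ref{thm:structure} and \ref{thm:main} for all sufficiently large $k$.
\end{remark}

\begin{theorem}[Chvátal, Erdős \cite{CE}; O, West, Wu \cite{OWW}]\label{thm:conn}
Let $F$ be a $\kappa$-connected graph, where $\kappa\ge2$.
\begin{itemize}
\item[(a)] If $\alpha(F)<\kappa$, then any two vertices of $F$ are the ends of a Hamilton path.
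\item[(b)] If $\alpha(F)\ge\kappa$, then $F$ has a cycle of length at least $\kappa(|F|+\alpha(F)-\kappa)/\alpha(F)$.
\end{itemize}
\end{theorem}

We also use the theorem of Gallai and Milgram \cite{GM}: the vertex set of a digraph with independence number at most $a$ can be partitioned into at most $a$ directed paths. The next facts are standard.

\begin{proposition}\label{prop:basic}
\begin{itemize}
\item[(a)] A path in $G$ with more than $2k$ vertices has a shortening with loss at most $2k-1$.
\item[(b)] If a vertex $v$ outside a cycle $C$ has more than $k$ neighbors on $C$, then $G$ has a cycle with vertex set $V(C)\cup\{v\}$.
\item[(c)] If $G$ has no cycle of length $\ell$, then no clique $K$ has an ear with $p$ interior vertices where $\ell-|K|\le p\le\ell-2$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If the path is $v_0v_1\dots$, then two of $v_0,v_2,\dots,v_{2k}$ are adjacent.

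(b) Orient $C$. There are neighbors $x,y$ of $v$ whose successors $x^+,y^+$ are adjacent. Delete $xx^+$ and $yy^+$, then add $xv$, $vy$ and $x^+y^+$.

(c) Inside $K$ the ear can be closed to a cycle of any length from $p+2$ to $p+|K|$.
\end{proof}

The following is a variant of \cite[Proposition 2.9]{DMS}, and the argument is theirs. We give the proof because we need the dependence on $\alpha(Y)$.

\begin{proposition}\label{prop:zigzag}
Let $P=v_0\dots v_m$ be a path in $G$, let $c$ be a positive integer, and let $X\subseteq\{2c-1,\dots,m-1\}$. Put
\[ Y=\bigcup_{j\in X}\{v_{j-1},v_{j-3},\dots,v_{j-2c+1}\}. \]
If $c|X|>2k\,\alpha(Y)$, then $P$ has a shortening with loss at most $4c-3$ whose omitted vertices all lie in $\bigcup_{j\in X}\{v_{j-2c+2},\dots,v_j\}$.
\end{proposition}

\begin{proof}
Form a digraph on $V(P)$ by directing each edge $v_av_b$ with $b\ge a+2$ from $v_a$ to $v_b$. An independent set of this digraph induces a subgraph of $P$ in $G$, so it has at most $2k$ vertices. Hence $V(P)$ splits into at most $2k$ directed paths, which together have at least $m+1-2k$ arcs. Replace each such arc $v_av_b$ by an arrow from $a$ to $b-1$. The arrows point upwards, and they have distinct tails and distinct heads. They therefore partition $\{0,\dots,m-1\}$ into at most $2k$ classes such that $v_iv_{j+1}$ is an edge whenever $i<j$ are successive members of a class. Choose a class $\Gamma$ with $c|\Gamma\cap X|>\alpha(Y)$.

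Call $\{j-2c+1,\dots,j\}$ the window of $j$. Suppose that the window of some $j\in\Gamma\cap X$ contains the member $i$ of $\Gamma$ preceding $j$. Then the edge $v_iv_{j+1}$ gives the required shortening. So we may assume that each of these windows contains only one member of $\Gamma$.

The windows are then disjoint, and they account for $c|\Gamma\cap X|$ distinct vertices of $Y$. Two of these, $v_a$ and $v_b$ with $a<b$, are adjacent. If $a$ and $b$ are in the same window, then $b-a\ge2$ and the edge $v_av_b$ gives the required shortening. Otherwise $a$ is in the window of $i$ and $b$ is in the window of $j$, for some $i<j$ in $\Gamma\cap X$.

Let $i=i_0<\dots<i_h=j$ be the members of $\Gamma$ from $i$ to $j$. Start with the cycle $v_{i_0}v_{i_0+1}\dots v_{i_1+1}v_{i_0}$. For $s=1,\dots,h-1$ in turn, replace its edge $v_{i_s}v_{i_s+1}$ by the path
\[ v_{i_s},\ v_{i_{s+1}+1},\ v_{i_{s+1}},\ \dots,\ v_{i_s+1}. \]
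The result is a cycle with vertex set $\{v_i,\dots,v_{j+1}\}$. It contains the path $v_b\dots v_{j+1}$, because $b>i_{h-1}$. Deleting $v_{b+1},\dots,v_j$ leaves a path from $v_b$ to $v_{j+1}$. Extend it by $v_0\dots v_av_b$ at one end and by $v_{j+1}\dots v_m$ at the other. This shortening omits exactly $v_{a+1},\dots,v_{i-1}$ and $v_{b+1},\dots,v_j$. Its loss is at most $(2c-2)+(2c-1)$.
\end{proof}

\section{Key lemmas, proof of the main theorem}\label{sec:main}

We state four lemmas, deduce the theorems from them, and then prove the lemmas in order.

\begin{lemma}\label{lem:long}
If $k\ge10^7$, $G$ is Hamiltonian and $n\ge1.8k^2$, then $G$ has a cycle of length $n-1$.
\end{lemma}

\begin{lemma}\label{lem:middle}
Let $G$ be Hamiltonian and let $\ell\ge4k-2$. Each of the following conditions implies that $G$ has a cycle of length $\ell$.
\begin{itemize}
\item[(a)] $n-\ell\ge2k(k-1)$.
\item[(b)] $n-\ell\ge2k(J-1)$ for some positive integer $J$ such that every path in $G$ of length greater than $\lfloor\ell/2\rfloor$ has a shortening with loss at most $J$.
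\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:clique}
Let $k\ge10^7$ and $k/2\le\ell\le250k$, and let $G$ be Hamiltonian with no cycle of length $\ell$. Let $1.5k\le\rho\le2k$. Then every set $W\subseteq V(G)$ with $|W|\ge\rho k$ contains a clique of size at least $\rho-0.05k$ that has an ear with at least $\ell$ interior vertices.
\end{lemma}

The last lemma concerns the following situation.

\begin{assumption}\label{ass}
We have $k\ge10^7$ and $2k\le\ell\le250k$. The graph $G$ is Hamiltonian, has $n\ge1.99k^2$ vertices, and has no cycle of length $\ell$.
\end{assumption}

\begin{lemma}\label{lem:short}
Under Assumption \ref{ass}, $\ell=2k$ and $G$ is a blow-up of $C_{2k+1}$. Moreover, either $n\le2k^2-2k$ or $G\cong G_k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Apply Lemma \ref{lem:long} repeatedly, each time to the subgraph induced by the last cycle found. This gives all lengths from $1.8k^2$ to $n$, so $\ell<1.8k^2$.

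Suppose that $\ell\ge250k$. Put $c=\lceil k/50\rceil$ and $J=4c-3$. If a path has length $m>\lfloor\ell/2\rfloor\ge125k$, then $c(m-2c+1)>2k^2$. By Proposition \ref{prop:zigzag} with $X=\{2c-1,\dots,m-1\}$, the path has a shortening with loss at most $J$. Also $2k(J-1)\le0.16k^2\le n-\ell$. Lemma \ref{lem:middle}(b) now gives a cycle of length $\ell$, a contradiction. Hence Assumption \ref{ass} holds, and Lemma \ref{lem:short} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $n\ge2k^2-2k+1\ge1.99k^2$. By Theorem \ref{thm:structure} it suffices to find a cycle of each length $\ell\le2k-1$.

For $k<\ell\le2k-1$, Theorem \ref{thm:ramsey} gives $R(C_\ell,K_{k+1})\le(2k-2)k+1\le n$. If a length with $k/2\le\ell\le k$ were missing, Lemma \ref{lem:clique} would give a clique with more than $\ell$ vertices, which is absurd.

For $\ell<k/2$ with $\ell\ne4$ we use Theorem \ref{thm:efrs} with $s=k+1$. The factor in the ceiling is $k+4$ if $\ell=3$. It is at most $k+\sqrt k$ if $5\le\ell\le\sqrt k$, since then $q\ge2$. It is at most $3.5\ell$ if $\ell>\sqrt k$, since then $s^{1/q}\le1.5$. In each case $R(C_\ell,K_{k+1})\le1.8k^2$.

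Finally, by Turán's theorem any $N=\lceil1.99k^2\rceil$ vertices induce a graph of average degree $d\ge N/k-1$. As $d(d-1)>N$, two of these vertices have two common neighbors, which gives a cycle of length $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $G$ be Hamiltonian with $n\ge4k^2$. By Proposition \ref{prop:zigzag} with $c=1$, applied to a cycle with one edge deleted, a cycle of length $N>2k^2+2$ yields one of length $N-1$. So all lengths from $2k^2+2$ to $n$ occur. Lemma \ref{lem:middle}(a) gives the lengths from $4k-2$ to $2k^2+2$, and Theorem \ref{thm:ramsey} gives those from $k+1$ to $4k-3$.

For $3\le\ell\le k$ and $q=\lfloor(\ell-1)/2\rfloor$ we have $\ell-2\le2q\le k$. Hence $q^q\le(2q)^{q-1}\le(k+1)^{q-1}$, that is, $q(k+1)^{1/q}\le k+1$. Theorem \ref{thm:efrs} now gives $R(C_\ell,K_{k+1})\le(2k+2\ell-1)k<n$.
\end{proof}

We turn to the lemmas. For the first, we show that a counterexample has few vertices of small degree, and then shorten the cycle while keeping all of them.

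\begin{proof}[Proof of Lemma \ref{lem:long}]
Suppose there is no cycle of length $n-1$. Let $P=v_0\dots v_{n-1}$ be a Hamilton cycle with one edge deleted, so $P$ has no shortening with loss $1$. Let $B$ be the set of vertices of degree at most $k+4$, and let $I$ be a maximal independent subset of $B$. Then $B\subseteq N[I]$ and $|N[I]|\le(k+5)|I|$.

Apply Proposition \ref{prop:zigzag} with $c=1$ and $X=\{1\le j\le n-2: v_{j-1}\notin N[I]\}$. Here $\alpha(Y)\le k-|I|$, so we must have
\[ n-2-(k+5)|I|\le|X|\le2k(k-|I|). \]
Thus $(k-5)|I|\le0.2k^2+2$, and therefore $|B|\le0.21k^2$.

Now take $c=2$ and $X=\{3\le j\le n-2: v_{j-2},v_{j-1},v_j\notin B\}$. Then $|X|\ge n-4-3|B|>k^2$. Proposition \ref{prop:zigzag} gives a cycle that omits between one and five vertices, none of them in $B$. Each omitted vertex has more than $k$ neighbors on this cycle. By Proposition \ref{prop:basic}(b) we can insert all but one of them, a contradiction.
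\end{proof}

For the second lemma we cut the Hamilton cycle at a variable vertex. We show that for most choices each of the two sides contains a path of the length we ask for.

\begin{proof}[Proof of Lemma \ref{lem:middle}]
Let $v_0v_1\dots v_n$ be a Hamilton cycle, with $v_n=v_0$. Put $t=\lfloor\ell/2\rfloor$ and $t'=\lceil\ell/2\rceil$, so that $t'\ge t\ge2k-1$. For $0<i<n$ let $L_i$ be the set of lengths of $v_0$--$v_i$ paths in $G[\{v_0,\dots,v_i\}]$. Then $i\in L_i$, and $\min L_i\le2k-1$ by Proposition \ref{prop:basic}(a). Hence every index $i$ with $t\le i<n$ and $t\notin L_i$ belongs, for some $j\ge1$, to the set
\[ E_j=\{i: t\le i<n,\ \ t-j\in L_i,\ \ t-j+1,\dots,t\notin L_i\}. \]
The set $S_j=\{v_i:i\in E_j\}$ is independent. Indeed, if $i<i'$ are in $E_j$ and $v_iv_{i'}$ is an edge, then $t-j+1\in L_{i'}$.

Suppose that $E_j\ne\emptyset$, and let $i$ be its least element. Note that $i>t$. Among the $v_0$--$v_i$ paths in $G[\{v_0,\dots,v_i\}]$ of length greater than $t$, take a shortest one, $P=u_0u_1\dots u_m$. Every shortening of $P$ has length at most $t-j$, and so has loss greater than $j$. In particular the $j$ vertices $u_{t-j},\dots,u_{t-1}$ induce a path. They are not in $S_j$. They also have no neighbor $v_{i'}\in S_j$, since this would put one of $t-j+1,\dots,t$ into $L_{i'}$. Therefore
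\[ |E_j|\le k-\lceil j/2\rceil, \]
and in case (b) we also have $j<J$.

Summing over $j$, the number of indices $i$ with $t\le i<n$ and $t\notin L_i$ is at most $k(k-1)$. In case (b) it is at most $k(J-1)$. By symmetry, the same bounds hold for the number of indices $0<i\le n-t'$ such that $G[\{v_i,\dots,v_n\}]$ has no $v_i$--$v_n$ path of length $t'$. There are $n-\ell+1$ indices with $t\le i\le n-t'$, so one of them is of neither kind. Its two paths form a cycle of length $t+t'=\ell$.
\end{proof}

The next proof uses three known devices. They are the decomposition into balls from \cite[Lemma 2.4]{DMS}, an additive constant that makes a minimal dense subgraph highly connected, as in Mader's argument \cite{Mader}, and chains of triangles, as in Nikiforov \cite{Nik}.

\begin{proof}[Proof of Lemma \ref{lem:clique}]
Put $r=\lfloor k/1000\rfloor$, and note that $1.01^r>2k^2$. Fix a Hamilton cycle and a subpath $Q$ of it with $\ell$ vertices. Any set of at least two vertices that is disjoint from $Q$ has an ear with at least $\ell$ interior vertices: extend $Q$ along the cycle in both directions until it meets the set. Let $W'$ consist of $\lceil\rho k\rceil-\ell$ vertices of $W\setminus V(Q)$. It suffices to find a clique of the required size in $W'$.

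\medskip\noindent\emph{Step 1: a dense set dominated by a set of small diameter.}
Pick a vertex of $G[W']$, and let $B_i$ be the ball of radius $i$ around it in $G[W']$. Take the least $i$ with $|B_{i+1}|\le1.01|B_i|$. Then $i\le r$. Record $B_i$, delete $B_{i+1}$, and repeat in the remaining graph until no vertex is left. The recorded balls contain at least $|W'|/1.01$ vertices. There are no edges between them, so their independence numbers sum to at most $k$. Hence one of them, $U$, satisfies
\[ |U|\ge\frac{\rho-250}{1.01}\,\alpha(U)\ge(\rho-0.03k)\,\alpha(U). \]
Take a maximal independent set of $G[U]$, and join each of its vertices to the center of $U$ by a shortest path in $G[U]$. Let $T$ be the set of vertices on these paths. Then $G[T]$ has diameter at most $2r$, every vertex of $U\setminus T$ has a neighbor in $T$, and $|T|\le(r+1)\alpha(U)$. With $\rho'=\rho-0.04k\ge1.46k$, the set $U\setminus T$ is nonempty and $|U\setminus T|\ge\rho'\alpha(U\setminus T)$.

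\medskip\noindent\emph{Step 2: a highly connected subgraph.}
Let $F$ be a smallest nonempty induced subgraph of $G[U\setminus T]$ with
\[ |F|>\rho'\alpha(F)-10r. \]
If $F$ is complete, then $|F|>\rho-0.05k$ and we are done. We assume that $\alpha(F)\ge2$, so that $|F|>2.9k$, and derive a contradiction.

Suppose that $F-S$ is the disjoint union of two nonempty graphs $F_1,F_2$ with no edges between them. By minimality,
\[ |F|\le|S|+\rho'\big(\alpha(F_1)+\alpha(F_2)\big)-20r\le|S|+\rho'\alpha(F)-20r, \]
so $|S|>10r$. Thus $F$ is $10r$-connected. Next, deleting a vertex $v$ and its neighbors from $F$ leaves either nothing or, by minimality, at most $\rho'(\alpha(F)-1)-10r$ vertices. In both cases $v$ has more than $1.4k$ neighbors in $F$.

Let $x,y$ be distinct vertices of $F$. Starting from $x_0=x$, we choose distinct vertices $w_1,x_1,\dots,w_{2r},x_{2r}$ of $F-\{x,y\}$ such that each $x_{i-1}w_ix_i$ is a triangle. This is possible because at each step $x_{i-1}$ has more than $k$ available neighbors, and two of them are adjacent. The resulting chain contains $x$--$x_{2r}$ paths of all lengths from $2r$ to $4r$. Let $F'$ be obtained from $F$ by deleting the $4r$ vertices of the chain other than $x_{2r}$. Then $F'$ is $6r$-connected.

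\medskip\noindent\emph{Step 3: the case $\alpha(F)\le r$.}
By Theorem \ref{thm:conn}(a), $F'$ has a Hamilton path from $x_{2r}$ to $y$. By Proposition \ref{prop:basic}(a) with $r$ in place of $k$, we can shorten it repeatedly, with loss less than $2r$ each time, until it has at most $2r$ vertices. Combining these paths with the chain gives $x$--$y$ paths in $F$ of all lengths from $4r$ to $|F|-1$. This holds for every choice of $x$ and $y$.

Taking $x,y$ adjacent, we see that $F$ has cycles of all lengths from $4r+1$ to $|F|$. So $\ell>|F|>2.9k$. Now take an ear of $V(F)$ with at least $\ell$ interior vertices. Shorten it by Proposition \ref{prop:basic}(a) until its length $e$ is at most $\ell-4r$ for the first time. Then $4r\le\ell-e\le4r+2k<|F|$. The ends of the ear are therefore joined in $F$ by a path of length $\ell-e$. This gives a cycle of length $\ell$, a contradiction.

\medskip\noindent\emph{Step 4: the case $\alpha(F)>r$.}
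We have $|F'|>\rho'\alpha(F)-14r\ge k\,\alpha(F)$. If $\alpha(F')<6r$, then $F'$ is Hamiltonian by Theorem \ref{thm:conn}(a). Otherwise Theorem \ref{thm:conn}(b) applies. In both cases $F'$ has a cycle of length at least $rk\ge\ell$. As $F'$ is connected, it contains a path of length $\ell-4r-2$ from $x_{2r}$ to some vertex $u$. Join $u$ to $x$ by a path with interior in $T$ whose length $e$ satisfies $2\le e\le2r+2$. The chain contains an $x$--$x_{2r}$ path of length $4r+2-e$. The three paths form a cycle of length $\ell$, a contradiction.
\end{proof}

It remains to determine the structure of $G$ when a length between $2k$ and $250k$ is missing.

\begin{proof}[Proof of Lemma \ref{lem:short}]
\emph{Step 1: $\ell<2.2k$, and $G$ has a long induced cycle.}
By Lemma \ref{lem:clique} with $\rho=1.95k$, there is a clique $K$ with $|K|\ge1.9k$ that has an ear of length at least $\ell$. Let $P=v_0\dots v_m$ be a shortest such ear. A shortening of $P$ with loss less than $|K|$ would be an ear with at least $\ell-|K|\ge1$ interior vertices. By minimality it would have at most $\ell-2$ interior vertices, contrary to Proposition \ref{prop:basic}(c). So every shortening of $P$ has loss at least $1.9k$. In particular, $b-a>1.9k$ for every edge $v_av_b$ with $b\ge a+2$.

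Suppose that $m\ge2.2k$. Among the edges $v_av_b$ with $a<b$ both even, choose one with $b$ smallest and, subject to this, with $a$ largest. Then $b\le2k$, so $a<0.1k$. The $k+1$ vertices $v_{a+2},v_{a+4},\dots,v_{a+2k+2}$ span an edge $v_{a'}v_{b'}$ with $a'<b'$. By our choice $b'>b$. Also $b'<2.1k+2$, so $a'<0.2k+2<b$. The path
\[ v_0\dots v_a\,v_b\,v_{b-1}\dots v_{a'}\,v_{b'}\dots v_m \]
has loss $(a'-a-1)+(b'-b-1)$, which lies between $2$ and $k$. This is impossible, so $\ell\le m<2.2k$.

Since $v_0v_m$ is an edge, we can choose an edge $v_av_b$ with $b-a\ge2$ as small as possible. Then $Z=v_a\dots v_bv_a$ is an induced cycle with $|Z|>1.9k+1$. As $\alpha(G)\le k$, we also have $|Z|\le2k+1$.

\medskip\noindent\emph{Step 2: $|Z|=2k+1$ and $\ell=2k$.}
Let $K'$ be a clique disjoint from $Z$ with $|K'|\ge1.6k$. Suppose that two distinct vertices of $K'$ have neighbors $x$ and $y$ on $Z$, respectively, at distance $d\ge1$ along $Z$. The longer arc of $Z$ from $x$ to $y$ is the interior of an ear of $K'$. It has $|Z|-d+1>0.95k>\ell-|K'|$ vertices. By Proposition \ref{prop:basic}(c) it has at least $\ell-1$ vertices, so
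\begin{equation}\label{eq:dist}
d\le|Z|-\ell+2.
\end{equation}

Let $W_0$ be the set of vertices outside $Z$ with at most one neighbor on $Z$. An independent set $I\subseteq W_0$ together with all but one vertex of $Z$ induces a forest. Hence $|I|+|Z|-1\le2k$, and $\alpha(W_0)<0.1k$. Theorem \ref{thm:ramsey} gives $|W_0|\le0.1k\ell\le0.22k^2$. So at least $1.7k^2$ vertices outside $Z$ have two or more neighbors on $Z$. By Lemma \ref{lem:clique} they contain a clique $K'$ of size at least $1.6k$.

Take distinct $u,w\in K'$. Let $x,x'$ be two neighbors of $u$ on $Z$, and let $y,y'$ be two neighbors of $w$ on $Z$. By \eqref{eq:dist}, $|Z|\ge\ell-1$. Suppose that $|Z|=\ell-1$. Then $x,x'$ are not consecutive on $Z$, since inserting $u$ would give a cycle of length $\ell$. By \eqref{eq:dist}, each of $y,y'$ is at distance at most $1$ from both $x$ and $x'$. But only one vertex of $Z$ can have this property. Hence $|Z|\ne\ell-1$, and clearly $|Z|\ne\ell$. It follows that $2k+1\le\ell+1\le|Z|\le2k+1$, as claimed.

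\medskip\noindent\emph{Step 3: $G$ is a blow-up.}
Now let $Z=z_0z_1\dots z_{2k}z_0$ be any induced cycle of length $2k+1$. The argument for \eqref{eq:dist} applies to it and gives $d\le3$.

Every vertex $v$ outside $Z$ has at least three neighbors on $Z$. Otherwise its neighbors would cut $Z$ into at most two arcs, exactly one of them of odd length, or it would have no neighbor on $Z$ at all. In either case $Z$ would contain $k$ independent non-neighbors of $v$.

Call $v$ a \emph{twin of $z_i$} if its neighbors on $Z$ are exactly $z_{i-1},z_i,z_{i+1}$, and call it \emph{exceptional} if it is not a twin of any $z_i$. An exceptional vertex has two neighbors at distance at least $3$ along $Z$. The distance cannot be exactly $3$, since this would give a cycle of length $2k$. So it is at least $4$.

Let $V_i$ consist of $z_i$ and its twins. No vertex of $V_i\cup V_{i+1}$ has a neighbor on the path $Z-\{z_{i-1},z_i,z_{i+1},z_{i+2}\}$, and this path contains $k-1$ independent vertices. Hence $V_i\cup V_{i+1}$ is a clique. In particular $|V_i|<2k$.

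We claim that there are fewer than $1.7k^2$ exceptional vertices. Otherwise, by Lemma \ref{lem:clique}, they contain a clique of size at least $1.6k$. Let $u,w$ be two of its vertices, and let $x,x'$ be neighbors of $u$ at distance at least $4$ along $Z$. By \eqref{eq:dist}, every neighbor of $w$ on $Z$ is within distance $3$ of both $x$ and $x'$. All such vertices lie among three consecutive vertices of $Z$. So $w$ is a twin, a contradiction. This proves the claim, and it follows that there are more than $8k$ twins.

Suppose that some vertex $v$ is exceptional, with neighbors $x,x'$ at distance at least $4$. Each of the two arcs from $x$ to $x'$ forms with $v$ a cycle of length at most $2k-1$. The twins of the interior vertices of the arc can be inserted into this cycle one at a time. As there is no cycle of length $2k$, each arc has fewer than $2k$ such twins. Counting the twins of $x$ and $x'$ as well, we get fewer than $8k$ twins in total, a contradiction.

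So the sets $V_i$ partition $V(G)$. Suppose that an edge joins $u\in V_i$ to $w\in V_j$, where $j\notin\{i-1,i,i+1\}$. Then $u$ and $w$ are both twins. Replacing $z_i$ by $u$ gives an induced cycle of length $2k+1$ on which $w$ has four neighbors. But we have just shown that no such cycle has an exceptional vertex. Hence $G$ is a blow-up of $C_{2k+1}$.

\medskip\noindent\emph{Step 4: counting the vertices.}
Consider distinct consecutive classes $V_i,\dots,V_j$, all of which except possibly the first and the last have at least two vertices. We claim that their union has at most $2k-1$ vertices. If not, list their vertices class by class and take the first $2k$. These span a cycle. It goes through the first class, out through one vertex of each intermediate class, through the chosen part of the last class reached, and back through the remaining vertices of the intermediate classes. This proves the claim.

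Let $s$ be the number of classes of size one. If $s\le1$, the claim gives $n\le2k-1$, so $s\ge2$. Let $b$ be the number of maximal runs of consecutive classes of size at least two. Then $b\le s$ and $b+s\le2k+1$, so $b\le k$. Applying the claim to a run together with the two single vertices that bound it, we see that each run has at most $2k-3$ vertices. Therefore
\[ n\le s+(2k-3)b\le2k+1+(2k-4)b\le2k^2-2k+1. \]
If $n=2k^2-2k+1$, then $b=k$, $s=k+1$, and every run is a single class of size $2k-3$. This means that $G\cong G_k$.
\end{proof}

\end{document}
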